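\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Tor}{\mathbb T}
\newcommand{\TT}{\mathbf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\delta_{\square}}
\numberwithin{equation}{section}

\title{On the degree-Ramsey number of grids and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree-Ramsey number $R_\Delta(H;r)$ is the least maximum degree of a graph which contains a monochromatic copy of $H$ in each $r$-coloring of its edges. A well-known open problem asks whether it can be bounded in terms of $r$ and $\Delta(H)$. The answer is known to be positive for graphs of bounded treewidth. Collado and Mubayi recently asked about square grids, for which even the weaker problem about vertex colorings was open.

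We prove that the answer is positive, for both edge and vertex colorings, for grids of every fixed dimension and for all planar graphs. More generally, it is positive for graphs which have a regular map into a hyperbolic space of fixed dimension, and these include the graphs of polynomial growth. The monochromatic copy can also be required to be induced.

\medskip
\noindent{\small Keywords: Degree-Ramsey number, Grids, Planar graphs, Expanders.}\\
{\small AMS subject classification: 05C55, 05D10, 05C48}
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, we write $G\longrightarrow(H)_r$ if each coloring of $E(G)$ with $r$ colors has a monochromatic copy of $H$, and we then call $G$ a \emph{host} for $H$. By Ramsey's theorem, every graph has a host. Minimizing the number of vertices or edges of a host gives the Ramsey number and the size-Ramsey number. Minimizing its maximum degree gives the \emph{degree-Ramsey number}
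\[
R_\Delta(H;r)=\min\{\Delta(G): G\longrightarrow(H)_r\},
\]
which goes back to Burr, Erd\H{o}s and Lov\'asz \cite{BEL} and was studied systematically by Kinnersley, Milans and West \cite{KMW}.

The main problem about this parameter is whether $R_\Delta(H;r)$ is bounded by a function of $\Delta(H)$ and $r$; see \cite{HMR,KMW} and the survey \cite{CFS}. This is true for trees. Jiang, Milans and West \cite{JMW} gave explicit bounds for cycles, and Horn, Milans and R\"odl \cite{HMR} settled the case of closed blow-ups of trees. Their result covers all graphs of bounded treewidth. Recently, Collado and Mubayi \cite{CM} considered the analogous number $R^v_\Delta(H;r)$ for vertex colorings. They proved that a graph of bounded degree can force a monochromatic subdivision of $H$. They identified the square grid as a barrier to finding $H$ itself, and asked whether $R^v_\Delta(P_n\square P_n;r)$ is bounded independently of $n$.

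In this paper we answer their question, in the stronger form concerning edge colorings. Let $\Hy^{d+1}$ be the real hyperbolic space of dimension $d+1$. Following Benjamini, Schramm and Tim\'ar \cite{BST}, we call a map $V(H)\to\Hy^{d+1}$ \emph{$C$-regular} if the images of adjacent vertices are at distance at most $C$, and at most $C$ vertices are mapped into any ball of radius $1$. Our main result is the following.

\begin{theorem}\label{main}
For all positive integers $d$, $C$ and $r$ there is $D$ such that $R_\Delta(H;r)\le D$ for every finite graph $H$ which has a $C$-regular map into $\Hy^{d+1}$. In particular, for planar graphs $H$, the number $R_\Delta(H;r)$ is bounded by a function of $\Delta(H)$ and $r$.
\end{theorem}

Further classes of graphs, vertex colorings and induced copies are treated in Corollaries~\ref{classes} and \ref{variants}. The proof uses compactness and gives no explicit value of $D$. The problem for arbitrary graphs of bounded degree remains open.

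Our proof loosely resembles the method of Javadi, Khoeini, Omidi and Pokrovskiy \cite{JKOP} for size-Ramsey numbers of cycles. They discard a small set on which expansion fails, embed a tree with many leaves by the theorem of Friedman and Pippenger \cite{FP}, and close a cycle using the fact that two large sets of leaves cannot form a hole, that is, a pair of sets with no edge of the relevant color between them. We regard a grid as the set of leaves of a tree of nested boxes, so that all its edges are closing edges. After discarding a small set, we embed the boxes level by level in a finite expanding quotient of a product of trees. The edges of $H$ are then found between pairs of sets which contain no large hole.

The main difficulty is that these pairs have to be chosen consistently. Locally the coloring almost always looks like one fixed model, but the model may have symmetries, and a set carried around a cycle of $H$ may come back as a different set. A related obstruction occurs in agreement testing \cite{BM,DD}. We overcome it by averaging at each level of the tree, which reduces the error faster than it accumulates.

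We fix $d$, $C$ and $r$ from now on. Put $k=d+1$, fix an integer $b>\max\{16k,e^C\}$ with $b\equiv1\pmod k$, and put $\eps_j=b^{-j-1}/4$. Distances in the torus $\Tor=\R^d/\Z^d$ are taken in the maximum norm. All probability spaces are standard and all function spaces are real.

\section{Closing edges between pairs without holes}

The aim of this section is a sufficient condition for a colored graph to contain a monochromatic copy of $H$ (Theorem~\ref{embedding}). We begin with some terminology from the theory of graph limits; see \cite{Lov}.

A \emph{colored graphon} $W$ on a probability space $(\Omega,\mu)$ consists of symmetric measurable functions $W^1,\dots,W^r:\Omega^2\to[0,1]$ with sum $1$. The \emph{cut norm} of a function $F$ on $\Omega^2$ is $\|F\|_\square=\sup_{A,B}|\int_{A\times B}F|$. For a map $\pi$ into $\Omega$, write $W^c\circ\pi$ for the function $W^c(\pi(\cdot),\pi(\cdot))$. The \emph{cut distance} $\cut(W,W')$ is the infimum of $\max_c\|W^c\circ\pi-W'^c\circ\pi'\|_\square$ over all measure-preserving maps $\pi,\pi'$ defined on a common probability space. The following theorem is due to Lov\'asz and Szegedy; see \cite{ADW} for more than two colors.

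\begin{theorem}[\cite{LS1,ADW}]\label{compact}
After identifying colored graphons at cut distance zero, one obtains a compact metric space.
\end{theorem}

A \emph{colored set} $U$ is the vertex set of a finite $r$-edge-colored complete graph. We give the pairs $(a,a)$ color $1$, and view $U$ as a colored graphon $(A^1,\dots,A^r)$ on $\widehat U=U\times[0,1]$ with the uniform probability measure, the second coordinate being ignored. A \emph{$\theta$-chart} of $U$, with respect to $W$, is a measure-preserving map $\pi:\widehat U\to\Omega$ such that $\|A^c-W^c\circ\pi\|_\square\le\theta$ for all $c$. One exists whenever $\cut(U,W)<\theta$. We write $\pi^*f=f\circ\pi$, so that $\pi^*:L^2(\Omega)\to L^2(\widehat U)$ is an isometry.

Let $(L_x)_{x\in\sigma}$ be disjoint sets of equal size whose union is a colored set. We call this family \emph{$\theta$-homogeneous} if there is a map $\pi_\sigma:\bigcup_x\widehat L_x\to\Omega$ whose restriction to every nonempty union of the sets $\widehat L_x$ is a $\theta$-chart. Subfamilies inherit this property.

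First we find sets without large holes in the model $W$.

\begin{lemma}\label{holes}
For every colored graphon $W$, integer $\chi\ge2$ and $\alpha>0$, there are a color $c$ and sets $S_1,\dots,S_\chi\subseteq\Omega$ of positive measure such that, for $i\ne i'$, we have $W^c\ge1/r$ on all but at most an $\alpha^2/2$ fraction of $S_i\times S_{i'}$.
\end{lemma}
\begin{proof}
The sets $F_c=\{W^c\ge1/r\}$ cover $\Omega^2$. Take a refining sequence of finite partitions which generates the $\sigma$-algebra of $\Omega$. By martingale convergence, for almost every $(\xi,\xi')\in F_c$, the density of $F_c$ in the product of the parts containing $\xi$ and $\xi'$ tends to $1$. Among sufficiently many independent random points, Ramsey's theorem gives $\chi$ points all of whose pairs lie in one set $F_c$. Take the parts containing them in a sufficiently late partition.
\end{proof}

The next lemma is our source of homogeneous families. For $I\subseteq[s]$, an \emph{$I$-fiber} of $\{0,1\}^s$ is a subset obtained by fixing the coordinates in $I$.

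\begin{lemma}\label{fibers}
Fix $W$, $\theta>0$ and an integer $h\ge1$. If $U=\{0,1\}^s$ is a colored set with $\cut(U,W)<\theta$, then for all but an $O(s^{-1/2})$ fraction of the $h$-sets $I\subseteq[s]$, the $I$-fibers form a $4^{h+1}\theta$-homogeneous family. The implied constant depends only on $W$, $\theta$ and $h$.
\end{lemma}
\begin{proof}
Partition $\Omega$ into sets $\Omega_1,\dots,\Omega_m$ such that each $W^c$ is within $\theta$ in $L^1$ of its average $\overline W{}^c$ over the blocks $\Omega_t\times\Omega_{t'}$. Take a $\theta$-chart $\pi$ of $U$, and put $Y_t=\pi^{-1}(\Omega_t)$. For $a\in U$, let $y_t(a)$ be the length of $Y_t\cap(\{a\}\times[0,1])$. A random $h$-set $I$ contains a given nonempty set with probability at most $h/s$. Hence Parseval's identity on $\{0,1\}^s$ gives
\[
\E_I\big\|\E[y_t\mid a_I]-\mu(\Omega_t)\big\|_2^2
=\sum_{S\ne\emptyset}\widehat{y_t}(S)^2\Pr(S\subseteq I)\le h/s.
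\]
By Markov's inequality, all but an $m\theta^{-1}\sqrt{h/s}$ fraction of the sets $I$ satisfy
\[
\sum_t\big\|\E[y_t\mid a_I]-\mu(\Omega_t)\big\|_1\le\theta.
\]
For such an $I$, we can alter the partition $(Y_t)$ on a set of measure at most $\theta/2$ so that the new part $Y_t'$ has relative measure exactly $\mu(\Omega_t)$ in each fiber. Choose a map $\pi'$ which sends $Y_t'$ to $\Omega_t$ and is measure-preserving on each fiber. Comparing $A^c$ successively with $W^c\circ\pi$, $\overline W{}^c\circ\pi$, $\overline W{}^c\circ\pi'$ and $W^c\circ\pi'$ shows that $\pi'$ is a $4\theta$-chart. Restriction to a union of fibers multiplies the cut norm by at most $4^h$.
\end{proof}

We shall need to compare two charts of the same set. Regard $W^c$ as a compact self-adjoint operator on $L^2(\Omega)$. Let $\psi_1,\psi_2,\dots$ be an orthonormal basis of eigenfunctions for the nonzero eigenvalues of $M=\sum_c(W^c)^2$. They are bounded, since $M$ has a bounded kernel. Each $W^c$ vanishes on $\ker M$, so it lies in the closed span of the functions $\psi_i\otimes\psi_{i'}$. Thus, replacing $W$ by a graphon at cut distance zero, we may assume that $\Omega$ is a subset of a product of bounded intervals and that the $\psi_i$ are the coordinate functions. We then call $W$ \emph{reduced}.

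A \emph{symmetry} of $W$ is an operator $Pf=f\circ g$, where $g$ is an invertible measure-preserving map of $\Omega$, modulo null sets, with $W^c\circ g=W^c$ for all $c$. If $\pi$ is a $\theta$-chart, then so is $g\circ\pi$, and $(g\circ\pi)^*=\pi^*P$. The next lemma is in the spirit of the work of Lov\'asz and Szegedy \cite{LS2} on automorphisms of graphons.

\begin{lemma}\label{symmetries}
Let $W$ be reduced. There is an increasing sequence of finite-dimensional subspaces of $L^2(\Omega)$, with dense union, such that each of these subspaces $\cE$ has the following properties.
\begin{enumerate}
\item[(i)] The symmetries preserve $\cE$, and their restrictions form a compact group $K\subseteq O(\cE)$.
\item[(ii)] For every $\eta>0$ there is $\theta>0$ such that, for any two $\theta$-charts $\pi,\pi'$ of a colored set, some $g\in K$ satisfies $\|\pi^*f-\pi'^*gf\|_2\le\eta\|f\|_2$ for all $f\in\cE$.
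\end{enumerate}
\end{lemma}
\begin{proof}
An operator $P$ on $L^2(\Omega)$ is \emph{Markov} if it preserves nonnegativity and $P1=P^\dagger1=1$, where $\dagger$ denotes the adjoint. Let $\cP$ consist of the Markov operators such that
\begin{equation}\label{markov}
PW^c=W^cP\quad\text{and}\quad\|W^cPf\|_2=\|W^cf\|_2\quad\text{for all }c,f.
\end{equation}
The set $\cP$ contains all symmetries. It is compact in the weak operator topology, because the operators $W^c$ are compact.

Every $P\in\cP$ commutes with $M$ and satisfies $\langle MPf,Pf\rangle=\langle Mf,f\rangle$. It therefore acts orthogonally on each eigenspace of $M$ with nonzero eigenvalue. Write $Pf(\xi)=\E[f(\xi')\mid\xi]$, where $(\xi,\xi')$ is a coupling of $\mu$ with itself. Since $\|P\psi_i\|_2=\|\psi_i\|_2$, we have $\psi_i(\xi')=(P\psi_i)(\xi)$ almost surely. So $\xi'$ is the image of $\xi$ under a blockwise orthogonal map which preserves $\mu$, and $P$ is composition with this map. By \eqref{markov}, $P$ is a symmetry. Hence $\cP$ is the group of symmetries.

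Let $\cE$ consist of the polynomials of degree at most $N$ in the eigenfunctions with eigenvalue at least $1/N$. These spaces satisfy (i), and their union over $N$ is dense.

Suppose that (ii) fails for some $\eta$. Take counterexamples $\pi_m,\pi_m'$ with $\theta\to0$, and put $J_m=\pi_m^*$, $J_m'=\pi_m'^*$ and $P_m=J_m'^\dagger J_m$. A kernel $F$ with $|F|\le1$ has operator norm at most $2\|F\|_\square^{1/2}$, by interpolation. Thus
\[
\|J_mW^cJ_m^\dagger-J_m'W^cJ_m'^\dagger\|\to0,
\quad\text{and hence}\quad
\|J_mW^c-J_m'W^cP_m\|\to0.
\]
It follows that $\|P_mW^c-W^cP_m\|\to0$ and $\|W^cP_mf\|_2\to\|W^cf\|_2$. The $P_m$ are Markov, so a subsequence converges weakly to some $P\in\cP$. Along this subsequence,
\[
\|J_mf-J_m'Pf\|_2^2=2\|f\|_2^2-2\langle P_mf,Pf\rangle\to0,
\]
uniformly on the unit sphere of $\cE$. This is a contradiction.
\end{proof}

Now we describe the levels in which $H$ will be embedded. Let
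\[
\Lambda_n=\{(j,p):1\le j\le n,\ p\in(\eps_{j+2}\Z^d)/\Z^d\}.
\]

\begin{lemma}\label{placement}
There is an integer $\Delta=\Delta(d,C)\ge1$ with the following property. If a finite graph $H$ has a $C$-regular map into $\Hy^{d+1}$, then $\Delta(H)\le\Delta$ and, for some $n$, there is an at most $\Delta$-to-one map $v\mapsto(j_v,p_v)\in\Lambda_n$ such that every edge $vw$ with $j_v\le j_w$ satisfies
\[
j_w\le j_v+1\quad\text{and}\quad|p_v-p_w|\le\eps_{j_w}.
\]
\end{lemma}
\begin{proof}
Let $(q_v,h_v)$ be the image of $v$ in the upper half-space model $\R^d\times(0,\infty)$. For an edge $vw$ we have $e^{-C}\le h_v/h_w\le e^C$ and $|q_v-q_w|\le e^C\min\{h_v,h_w\}$. Dilations and horizontal translations are isometries, so we may assume that $q_v\in[0,1/2]^d$ and $h_v\le\eps_3$ for all $v$.

Define $j_v$ by $\eps_{j_v+3}<h_v\le\eps_{j_v+2}$, and let $p_v$ be a point of $\eps_{j_v+2}\Z^d$ nearest to $q_v$. Since $b>e^C$, an edge with $j_v\le j_w$ has $j_w\le j_v+1$ and $|p_v-p_w|\le2\eps_{j_w+1}\le\eps_{j_w}$. The vertices with a given value of $(j_v,p_v)$ are mapped into a set of bounded hyperbolic diameter, and so are the neighbors of a given vertex. Such a set is covered by boundedly many unit balls.
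\end{proof}

We call the map in Lemma~\ref{placement} a \emph{placement of depth $n$}. A \emph{scheme of depth $n$} is a sequence of measurable maps $\beta_0,\dots,\beta_n$ from $\Tor$ to a finite set, such that $\beta_0$ is constant and $(j,p)\mapsto\beta_j(p)$ is at most $(4b^3)^d$-to-one on $\Lambda_n$. A \emph{patch} of the scheme is a set
\[
\beta_{j-1}(B)\cup\beta_j(B),\qquad\text{where }1\le j\le n\text{ and }\operatorname{diam}B\le\eps_j.
\]
The following lemma makes local choices globally consistent. Its essential feature is that $\eta$ does not depend on the depth.

\begin{lemma}\label{alignment}
For every compact group $K$ of orthogonal matrices and every $\zeta>0$ there is $\eta>0$ such that the following holds. Given a scheme, suppose that $t_{xy}\in K$ is defined whenever $x,y$ lie in a common patch, that $t_{xx}=1$, and that
\[
\|t_{xy}t_{yz}-t_{xz}\|\le\eta\quad\text{whenever $x,y,z$ lie in a common patch.}
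\]
Then there are maps $u_0,\dots,u_n:\Tor\to K$ such that, for $1\le j\le n$, $j'\in\{j-1,j\}$ and $|p-q|\le\eps_j$,
\[
\|u_{j'}(p)-t_{\beta_{j'}(p)\beta_j(q)}u_j(q)\|\le\zeta.
\]
\end{lemma}
\begin{proof}
The choice of matrix norm does not affect the statement, and we use the Frobenius norm. The group $K$ is a compact smooth submanifold of the space of matrices. Hence there is $0<\tau\le\zeta/4$ such that the nearest-point projection $\Pi$ onto $K$ is well defined and $2$-Lipschitz on the closed $\tau$-neighborhood of $K$; see \cite{Fed}. It commutes with left multiplication by $K$. Put $\eta=\tau/8$.

We construct measurable maps $u_j$ satisfying
\begin{equation}\label{level}
\|u_j(p)-t_{\beta_j(p)\beta_j(q)}u_j(q)\|\le\tau\quad\text{whenever }|p-q|\le\eps_j.
\end{equation}
Start with $u_0=1$. Given $u_j$, let $B(p)$ be the box of side $\eps_j/2$ centered at $p$, and define
\[
a(p)=\frac1{|B(p)|}\int_{B(p)}t_{\beta_j(p)\beta_j(q)}u_j(q)\,dq.
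\]
By \eqref{level}, $\|a(p)-u_j(p)\|\le\tau$. We can therefore put
\[
w(p)=\Pi(a(p)),\qquad u_{j+1}(p)=t_{\beta_{j+1}(p)\beta_j(p)}w(p),
\]
and we have $\|w(p)-u_j(p)\|\le2\tau$.

Let $|p-p'|\le\eps_{j+1}$. Write $x,x'$ for the images of $p,p'$ under $\beta_j$, and $y,y'$ for their images under $\beta_{j+1}$. The set $B(p)\cup B(p')$ has diameter at most $\eps_j$. So $t_{xx'}a(p')$ is within $\eta$ of the average of $t_{x\beta_j(q)}u_j(q)$ over $q\in B(p')$, and this integrand is within $\tau$ of $u_j(p)$ throughout $B(p)\cup B(p')$. At most a $2d/b$ fraction of either box lies outside the other. Consequently,
\[
\|a(p)-t_{xx'}a(p')\|\le\frac{4d\tau}{b}+\eta,
\qquad
\|w(p)-t_{xx'}w(p')\|\le\frac\tau2+2\eta.
\]
The points $x,x',y,y'$ lie in a patch, so $t_{yx}t_{xx'}$ and $t_{yy'}t_{y'x'}$ are both within $\eta$ of $t_{yx'}$. Hence
\[
\|u_{j+1}(p)-t_{yy'}u_{j+1}(p')\|\le\tau/2+4\eta=\tau,
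\]
which is \eqref{level} for $j+1$. Finally, $t_{xy'}u_{j+1}(p')$ is within $\eta$ of $t_{xx'}w(p')$, and therefore within $4\tau\le\zeta$ of $u_j(p)$.
\end{proof}

We can now combine these lemmas.

\begin{theorem}\label{embedding}
For every reduced colored graphon $W$ there are $\theta>0$ and $N_0$ with the following property. Let $H$ be as in Lemma~\ref{placement}, with a placement of depth $n$, and let $\beta$ be a scheme of depth $n$. Suppose that the values $x$ of the scheme index disjoint vertex sets $L_x$, of a common size at least $N_0$, in an $r$-edge-colored graph. If $(L_x)_{x\in\sigma}$ is $\theta$-homogeneous for every patch $\sigma$, then $\bigcup_xL_x$ spans a monochromatic copy of $H$.
\end{theorem}
\begin{proof}
Put $\kappa=1/(4r)$ and $\alpha=\kappa^\Delta/(2\Delta)$. Lemma~\ref{holes} gives a color $c$, which we call red, and sets $S_1,\dots,S_{\Delta+1}$. Let $m=\min_i\mu(S_i)$ and $\zeta=\alpha m/16$. Choose $\cE$ and $K$ from Lemma~\ref{symmetries} so that each $1_{S_i}$ is within $\zeta$ of its orthogonal projection on $\cE$. Choose $0<\eta\le\zeta$ so that Lemma~\ref{alignment} applies with $24\eta$ in place of $\eta$, for the operator norm. Finally, choose $\theta\le\alpha^2m^2/(32r)$ as in Lemma~\ref{symmetries}(ii). Below, all operator norms refer to restrictions to $\cE$.

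For each $x$, fix a $\theta$-chart $\pi_x$ of $L_x$. For each patch $\sigma$, fix a map $\pi_\sigma$ witnessing homogeneity, and let $\pi_{\sigma,x}$ be its restriction to $\widehat L_x$. There are $g_{\sigma,x}\in K$ with
\begin{equation}\label{charts}
\|\pi_{\sigma,x}^*-\pi_x^*g_{\sigma,x}\|\le\eta.
\end{equation}
Suppose that two patches $\sigma,\sigma'$ both contain $x$ and $y$. Applying Lemma~\ref{symmetries}(ii) to $L_x\cup L_y$, we find $h\in K$ with $\|\pi_{\sigma,z}^*-\pi_{\sigma',z}^*h\|\le\sqrt2\eta$ for $z\in\{x,y\}$. Then $\|g_{\sigma,z}-g_{\sigma',z}h\|\le4\eta$ by \eqref{charts}, and so
\[
\|g_{\sigma,x}g_{\sigma,y}^{-1}-g_{\sigma',x}g_{\sigma',y}^{-1}\|\le8\eta.
\]
For each pair $x,y$ lying in a patch, choose one such patch $\sigma$ and put $t_{xy}=g_{\sigma,x}g_{\sigma,y}^{-1}$. Then $t_{xx}=1$, and $\|t_{xy}t_{yz}-t_{xz}\|\le24\eta$ within each patch. Let $u_j$ be the maps given by Lemma~\ref{alignment}.

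Take a proper coloring $i:V(H)\to[\Delta+1]$. For $v\in V(H)$, put $x_v=\beta_{j_v}(p_v)$ and $u_v=u_{j_v}(p_v)$, and extend $u_v$ to a symmetry $P_v$. Define $V_v\subseteq\widehat L_{x_v}$ by
\[
1_{V_v}=\pi_{x_v}^*P_v1_{S_{i(v)}}.
\]
We write $|A|$ for the normalized measure of $A\subseteq\widehat L_x$, so $|V_v|=\mu(S_{i(v)})\ge m$.

\medskip
\noindent\textbf{Claim.} If $vw\in E(H)$, and $A\subseteq V_v$ and $B\subseteq V_w$ satisfy $|A|\ge\alpha|V_v|$ and $|B|\ge\alpha|V_w|$, then the red pairs in $A\times B$ have measure at least $\kappa|A||B|$.

\begin{proof}[Proof of the claim]
Assume that $j_v\le j_w$. Let $\sigma$ be the patch used to define $t_{x_vx_w}$, and put $h=g_{\sigma,x_w}^{-1}u_w$. By Lemma~\ref{alignment}, $\|u_z-g_{\sigma,x_z}h\|\le\zeta$ for both $z\in\{v,w\}$. Extend $h$ to a symmetry $P$. Then $\pi_\sigma^*P=\pi^*$ for another map $\pi$ witnessing the homogeneity of $\sigma$. By \eqref{charts} and the choice of $\cE$,
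\[
\|1_{V_z}-\pi_{\sigma,x_z}^*P1_{S_{i(z)}}\|_2\le3\zeta+\eta\le4\zeta.
\]
Thus $\pi$ maps $V_z$ into $S_{i(z)}$, apart from a set of measure at most $16\zeta^2$. As $\pi$ is measure-preserving on each $\widehat L_{x_z}$, the pairs in $A\times B$ with $W^c\circ\pi<1/r$ have measure at most
\[
32\zeta^2+\frac{\alpha^2}2|V_v||V_w|\le32\zeta^2+\frac12|A||B|.
\]
Also, $\pi$ restricts to a $\theta$-chart of $L_{x_v}\cup L_{x_w}$. The red pairs therefore have measure at least
\[
\frac1r\Big(\frac12|A||B|-32\zeta^2\Big)-4\theta\ge\frac{|A||B|}{4r},
\]
since $|A||B|\ge\alpha^2m^2$.
\end{proof}

We finish with the greedy embedding of Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}. For an unembedded vertex $w$, let $A_w$ be the set of points of $V_w$ joined in red to all embedded neighbors of $w$. We maintain $|A_w|\ge\kappa^e|V_w|$, where $e$ is the number of these neighbors.

Let $v$ be the next vertex. For each unembedded neighbor $w$ of $v$, the claim shows that the points of $A_v$ joined in red to less than a $\kappa$ fraction of $A_w$ have measure less than $\alpha|V_v|$. Removing them leaves measure at least $\kappa^\Delta m/2$. At most $\Delta(4b^3)^d$ vertices of $L_{x_v}$ have been used. If $N_0>2\Delta(4b^3)^d/(\kappa^\Delta m)$, then some remaining point lies over an unused vertex of $L_{x_v}$, and we map $v$ to that vertex.
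\end{proof}

\section{Products of trees and upper bounds}

In this section we construct the hosts and verify the hypothesis of Theorem~\ref{embedding}. Let $\ell_1,\dots,\ell_s$ be distinct primes, let $T_i$ be the $(\ell_i+1)$-regular tree, and let $\TT$ be the strong product of $T_1,\dots,T_s$. Thus two distinct vertices of $\TT$ are adjacent if they are equal or adjacent in every coordinate. For $S\subseteq[s]$, an \emph{$S$-cube} consists of a directed edge of $T_i$ for each $i\in S$ and a vertex of $T_i$ for each $i\notin S$. Its vertices form a clique of $\TT$, indexed by $\{0,1\}^S$.

Our hosts come from Ramanujan cubical complexes, which were introduced by Jordan and Livn\'e \cite{JL}. We deduce the version that we need from the following theorem; see Pizer \cite{Piz} and, for this formulation, \cite{Bas}.

\begin{theorem}[\cite{Piz,Bas}]\label{isogeny}
Let $p\ge5$ and $\ell$ be distinct primes, and let $m$ be coprime to $p\ell$. Consider the graph whose vertices are the isomorphism classes of supersingular elliptic curves over $\overline{\mathbb F}_p$ with a cyclic subgroup of order $m$, and whose edges are the $\ell$-isogenies respecting these subgroups. This graph is finite and connected. Its eigenvalue $\ell+1$ is simple, and all its other eigenvalues have absolute value at most $2\sqrt\ell$.
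\end{theorem}

\begin{corollary}\label{quotient}
For every positive integer $R$ there is a group $\Gamma$, acting by automorphisms on each $T_i$, such that the following hold.
\begin{enumerate}
\item[(i)] There are finitely many $\Gamma$-orbits in $V(\TT)$, and every nonidentity element moves every vertex of $\TT$ by a distance greater than $R$.
\item[(ii)] Let $i\notin S$. Consider the random walk on the orbits of $S$-cubes which replaces the $i$th coordinate by a uniformly random neighbor. Its transition operator has norm at most $2/\sqrt{\ell_i}$ on functions of mean zero.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $N=\prod_i\ell_i$, take a prime $p\equiv1\pmod{(4N^R)!}$, and let $E$ be a supersingular curve in characteristic $p$. Identify $T_i$ with the tree of homothety classes of lattices in the rational $\ell_i$-adic Tate module of $E$. The group $\Gamma=\operatorname{End}(E)[1/N]^\times/\Z[1/N]^\times$ acts on these trees.

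A vertex of $\TT$ corresponds to a cyclic subgroup $F\subseteq E$ whose order divides a power of $N$. An $S$-cube with this initial vertex corresponds to a cyclic subgroup $F'\subseteq E/F$ of order $\prod_{i\in S}\ell_i$. Two cubes lie in one orbit exactly when their pairs $(E/F,F')$ are isomorphic, and a step in $T_i$ is an $\ell_i$-isogeny. In particular, there are finitely many orbits.

The choice of $p$ excludes short cycles, as in \cite{CGL}. If a nonidentity element moves a vertex by at most $R$, then the corresponding curve has a noninteger endomorphism of degree at most $N^R$. It generates an imaginary quadratic order whose discriminant has absolute value at most $4N^R$. By quadratic reciprocity, $p$ splits in its field of fractions, which is impossible for a supersingular curve. This proves (i). The action is thus free, so the walk in (ii) is symmetric, and Theorem~\ref{isogeny} gives the bound on its norm.
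\end{proof}

A \emph{random $S$-cube} will mean a uniformly random orbit of $S$-cubes. Since the action is free, each of the following operations takes a random cube to a random cube: reversing an edge, replacing an edge by its tail or by its head, and replacing a vertex by a uniformly random edge leaving it.

Suppose that $\TT$ has a $\Gamma$-invariant $r$-edge-coloring, so that every cube is a colored set. Our first use of expansion shows that almost all cubes have the same model.

\begin{lemma}\label{model}
For each $s$, take primes $\ell_1,\dots,\ell_s>s$, a group $\Gamma$ as in Corollary~\ref{quotient}, and a $\Gamma$-invariant $r$-edge-coloring of $\TT$. There are a reduced colored graphon $W$ and an infinite sequence of values of $s$ with the following property. For all $\theta,\delta>0$ and all sufficiently large $s$ in this sequence, there is a $k$-set $I\subseteq[s]$ such that the $I$-fibers of a random $[s]$-cube are $\theta$-homogeneous with probability at least $1-\delta$.
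\end{lemma}
\begin{proof}
Let $U$ be a random $[s]$-cube, and let $U_i^0,U_i^1$ be its two $\{i\}$-fibers. For any $\gamma>0$, Theorem~\ref{compact} gives a finite set of graphons such that every $U$ is at distance less than $\gamma$ from one of them. Apply Lemma~\ref{fibers}, with $h=1$, to each of these graphons. It follows that, for every $U$, all but an $o(1)$ fraction of the indices $i$ satisfy $\cut(U,U_i^0),\cut(U,U_i^1)\le17\gamma$, uniformly in $U$. We can therefore choose $i=i(s)$ so that
\begin{equation}\label{facets}
\E\big[\cut(U,U_i^0)+\cut(U,U_i^1)\big]\to0.
\end{equation}

Pass to a subsequence along which the distribution of $U$ converges to a measure $\nu$ on the compact space of colored graphons. Take a reduced $W$ in the support of $\nu$, and put $F=\cut(\,\cdot\,,W)$. The pair $(U_i^0,U_i^1)$ is a stationary step of the walk in Corollary~\ref{quotient}(ii). For $s\ge16$ its spectral gap is at least $1/2$, so
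\[
\operatorname{Var}F(U_i^0)\le\E\big(F(U_i^0)-F(U_i^1)\big)^2\to0.
\]
By \eqref{facets}, also $\operatorname{Var}F(U)\to0$. Thus the continuous function $F$ is constant on the support of $\nu$. Since $F(W)=0$, we get $\cut(U,W)\to0$ in probability. Now apply Lemma~\ref{fibers} with $h=k$ and $4^{-k-1}\theta$ in place of $\theta$, and average over $I$.
\end{proof}

Relabel the trees so that $I=[k]$, and put $J=[s]\setminus I$. A \emph{cell} is an $(S\cup J)$-cube with $S\subseteq I$, and $S$ is its \emph{type}. Our second use of expansion is the tree embedding. The arrangement of boxes in its proof is modeled on the embeddings of hyperbolic spaces into products of trees; see \cite{BDS}.

\begin{lemma}\label{trees}
There are $\delta>0$ and $\ell_0$, depending only on $d$ and $b$, such that the following holds when all $\ell_i\ge\ell_0$. Suppose that a $\Gamma$-invariant set of cells is declared bad, and that a random cell of each type is bad with probability at most $\delta$. Then, for every $n$, there are a choice $Q$ of a directed edge in each $T_i$ with $i\in J$, and a scheme of depth $n$ with values in $\prod_{i\in I}V(T_i)$, such that
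\begin{enumerate}
\item[(i)] for every patch $\sigma$, the set $\sigma\times Q$ is contained in a cell which is not bad;
\item[(ii)] all values of the scheme are within distance $n$ of $\beta_0$ in each coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\rho>0$ with $2e\rho(2b^d)^kk(5b)^d\le1$. Put
\[
\delta=\frac{\rho^2}{4\cdot10^k},\qquad
\ell_0=\max\Big\{2b^d,\frac{32\cdot10^k}{\rho^2}\Big\}.
\]

We first discard a small set of cells. A \emph{rule} for cells of type $S$ prescribes the following operations. For each $i\in S$, the edge is kept, or replaced by its tail, or replaced by its head. Then, for each $i\in I$ at which we have a vertex $x_i$, this vertex is kept, or replaced by $y_i$, or replaced by the edge $(x_i,y_i)$. Here the $y_i$ are independent uniformly random neighbors of the $x_i$. Altogether there are $\sum_S7^{|S|}3^{k-|S|}=10^k$ rules, and each takes a random cell to a random cell. A rule is \emph{moving} if it replaces some $x_i$ by $y_i$. The transition operator of a moving rule is a product of measure-preserving Markov operators, one of which is as in Corollary~\ref{quotient}(ii). So it has norm at most $2/\sqrt{\ell_0}$ on functions of mean zero.

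The \emph{weight} of a $\Gamma$-invariant set of cells is the sum of its probabilities over all types. Let $\cB_1$ consist of the cells from which some rule produces a bad cell with probability at least $\rho$. Its weight is at most $10^k\delta/\rho=\rho/4$. Let $\cB_{m+1}$ be the union of $\cB_1$ and the set of cells from which some moving rule produces a member of $\cB_m$ with probability at least $\rho$. If $\cB_m$ has weight at most $\rho/2$, then Chebyshev's inequality bounds the weight of $\cB_{m+1}$ by
\[
\frac\rho4+10^k\,\frac{(4/\ell_0)(\rho/2)}{(\rho/2)^2}\le\frac\rho2.
\]
The increasing sequence $(\cB_m)$ thus stabilizes at a set $\cB$ of weight at most $\rho/2$. From a cell outside $\cB$, each rule produces a bad cell with probability less than $\rho$, and each moving rule produces a member of $\cB$ with probability less than $\rho$.

Choose a cell of type $\emptyset$ outside $\cB$. It specifies $Q$ and a root $o_i$ of $T_i$ for each $i\in I$. Put $\beta_0=(o_i)_{i\in I}$. Partition the children of each vertex of $T_i$ into classes indexed by $(\Z/b\Z)^d$, each of size at least $(\ell_i+1)/(2b^d)$.

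Next we describe the trees to be embedded. For $i\in I$ and $j\ge1$, an \emph{$i$-box of level $j$} is a subset of $\Tor$ of the form
\begin{equation}\label{box}
b^{-j}\Big(z+\frac ik(1,\dots,1)+\Big[\frac1b,1-\frac1b\Big]^d\Big),\qquad z\in(\Z/b^j\Z)^d.
\end{equation}
It is at distance at least $b^{-j-1}$ from the hyperplanes on which some coordinate lies in $b^{-j}(\Z+i/k)$. Since $b\equiv1\pmod k$, these hyperplanes contain the boundaries of all $i$-boxes of earlier levels. Hence any two $i$-boxes are nested or disjoint, and the boundaries of distinct $i$-boxes of levels at most $j$ are at least $b^{-j-1}$ apart.

A \emph{window of level $j$} is a closed box of side $2\eps_j=b^{-j-1}/2$ with corners in $\eps_j\Z^d$. Every set of diameter at most $\eps_j$ lies in such a window. In particular, every window of level $j+1$ does. A window $Z$ of level $j\ge1$ has the following properties.
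\begin{enumerate}
\item[(a)] For each $i$, it meets the boundary of at most one $i$-box of level at most $j$.
\item[(b)] For each $i$, it meets at most one $i$-box of level $j$. If it meets one, it misses the boundaries of all earlier $i$-boxes.
\item[(c)] For some $i$, it is contained in an $i$-box of level $j$.
\end{enumerate}
The first two follow from the preceding paragraph. For (c), take $p\in Z$. As $b>4k$, each coordinate of $p$ is within $2b^{-j-1}$ of $b^{-j}(\Z+i/k)$ for at most one $i$. There are $d$ coordinates and $d+1$ values of $i$, and any remaining value has the required property.

We assign a vertex of $T_i$ to each $i$-box, level by level. The $i$th coordinate of $\beta_j(p)$ is the vertex assigned to the smallest $i$-box of level at most $j$ containing $p$, or $o_i$ if there is none. By (b), the $i$th coordinate of $\beta_{j-1}$ is constant on each $i$-box of level $j$. To the box \eqref{box} we assign a child of this vertex, in the class $z\bmod b$. This gives (ii).

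By (a), the $i$th coordinate of $\beta_j$ takes on a window $Z$ of level $j$ either one value, or two values forming an edge. We direct this edge away from the root. Together with $Q$, these coordinates define a cell $\sigma_j(Z)$. By (b), the values of $\beta_{j-1}$ and $\beta_j$ on $Z$ together define a cell $\sigma_j^+(Z)$ in the same way. We make the assignments so that
\begin{equation}\label{safe}
\sigma_j(Z)\notin\cB\quad\text{and}\quad\sigma_j^+(Z)\text{ is not bad}
\end{equation}
for all windows $Z$ of level $j$. This will give (i). The first condition holds for $j=0$, where $\sigma_0(Z)$ is our initial cell.

Suppose that the levels before $j$ are complete. For the boxes of level $j$, choose the children independently and uniformly from their prescribed classes. Let $Z$ be a window of level $j$, contained in a window $Z'$ of level $j-1$. By (b), both $\sigma_j(Z)$ and $\sigma_j^+(Z)$ arise from $\sigma_{j-1}(Z')$ by fixed rules, except that each $y_i$ is conditioned to lie in its class. By (c), the rule for $\sigma_j(Z)$ is moving. The conditioning increases probabilities by a factor of at most $(2b^d)^k$, so \eqref{safe} fails for $Z$ with probability at most $2\rho(2b^d)^k$. This event depends on at most $k$ boxes, and each box meets at most $(5b)^d$ windows of its level. By the Lov\'asz local lemma and the choice of $\rho$, some assignment satisfies \eqref{safe} for every $Z$.

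It remains to bound the multiplicity of the scheme. For $(j,p)\in\Lambda_n$, the point $b^jp\bmod1$ takes at most $(4b^3)^d$ values. We show that this point and $\beta_j(p)$ determine $(j,p)$. The point $b^jp\bmod1$ tells us for which $i$ the point $p$ lies in an $i$-box of level $j$. Replacing these coordinates of $\beta_j(p)$ by their parents gives $\beta_{j-1}(p)$. By (c), there is at least one such $i$, and the class of that coordinate gives $z\bmod b$ in \eqref{box}. So we know $b^jp\bmod b$, and hence $b^{j-1}p\bmod1$. Repeat this procedure. By (c), it reaches $\beta_0$ for the first time after exactly $j$ steps, and it has then recovered $p$.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that no bound $D$ exists. For each $s$, choose distinct primes $\ell_1,\dots,\ell_s>s$, and a graph $H_s$ with a $C$-regular map into $\Hy^{d+1}$ and
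\[
R_\Delta(H_s;r)>\prod_{i=1}^s(\ell_i+2).
\]
Let $n_s$ be the depth of a placement of $H_s$, and take $\Gamma$ from Corollary~\ref{quotient} with $R=2n_s+2$. The quotient $G_s$ of $\TT$ by $\Gamma$ is a finite simple graph of degree $\prod_i(\ell_i+2)-1$. It therefore has an $r$-edge-coloring with no monochromatic $H_s$. Lift this coloring to $\TT$.

Take $W$ from Lemma~\ref{model}, then $\theta$ and $N_0$ from Theorem~\ref{embedding}, and $\delta$ and $\ell_0$ from Lemma~\ref{trees}. Choose $s$ in the sequence of Lemma~\ref{model} large enough that its conclusion holds, that $s\ge\ell_0$, and that $2^{s-k}\ge N_0$. Let $I$ be the resulting $k$-set.

Call a cell of type $S$ bad if its $S$-fibers are not $\theta$-homogeneous. A random cell of type $S$ is a face of a random $[s]$-cube, so it is bad with probability at most $\delta$. Lemma~\ref{trees} gives $Q$ and a scheme of depth $n_s$. Let $L_x$ be the vertex set of the $J$-cube $\{x\}\times Q$. These sets are disjoint and have size $2^{s-k}$, and every patch gives a $\theta$-homogeneous family. By Theorem~\ref{embedding}, their union spans a monochromatic copy of $H_s$ in $\TT$. Its vertices are pairwise within distance $2n_s<R$, so it projects to a monochromatic copy of $H_s$ in $G_s$. This contradiction proves the first assertion.

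For the second, we use disc packings, as in \cite{BST}. A planar graph $H$ is contained in a plane triangulation whose maximum degree is bounded in terms of $\Delta(H)$ \cite{KB}. By inserting three new vertices into a face, we may assume that the outer triangle is disjoint from $H$. By Koebe's theorem, this triangulation is the tangency graph of a packing of discs in the plane. By the ring lemma \cite{RS}, two tangent inner discs have radii whose ratio is bounded in terms of the maximum degree.

Map each vertex of $H$ to the point $(q,h)\in\Hy^3$, where $q$ is the center and $h$ is the radius of its disc. Adjacent vertices are then at bounded distance. The vertices mapped into a unit ball centered at $(q_0,h_0)$ correspond to discs with disjoint interiors, of radius $\Theta(h_0)$, lying within distance $O(h_0)$ of $q_0$. Comparing areas shows that there are boundedly many of them. So the map is $C$-regular for some $C$ depending only on $\Delta(H)$.
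\end{proof}

Theorem~\ref{main} applies to several other familiar families.

\begin{corollary}\label{classes}
For every $r$, the numbers $R_\Delta(H;r)$ are bounded on each of the following families:
\begin{enumerate}
\item[(i)] the $d$-dimensional grids $P_n\square\cdots\square P_n$, for fixed $d$;
\item[(ii)] the finite graphs in which each ball of radius $t\ge2$ has at most $t^a$ vertices, for fixed $a$;
\item[(iii)] the finite subgraphs of a fixed connected Gromov-hyperbolic graph of bounded degree.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Z^d_\infty$ be the strong product of $d$ two-way infinite paths. The map $z\mapsto(z,1)$ from $\Z^d_\infty$ into $\Hy^{d+1}$ is $C$-regular for some $C=C(d)$, which gives (i). Krauthgamer and Lee \cite{KL} proved that the graphs in (ii) are subgraphs of $\Z^d_\infty$ for some $d=d(a)$. Bonk and Schramm \cite{BS} proved that a hyperbolic graph as in (iii) embeds quasi-isometrically in some $\Hy^{d+1}$. Such an embedding is regular, since the degrees are bounded.
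\end{proof}

Finally, we deduce the vertex and induced versions. Applied to square grids, part (i) answers the question of Collado and Mubayi.

\begin{corollary}\label{variants}
For all $d$, $C$ and $r$ there is $D'$ such that every graph $H$ as in Theorem~\ref{main} has the following properties.
\begin{enumerate}
\item[(i)] Some graph of maximum degree at most $D'$ has a monochromatic copy of $H$ in each $r$-coloring of its vertices.
\item[(ii)] Some graph of maximum degree at most $D'$ has a monochromatic induced copy of $H$ in each $r$-coloring of its edges.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), form $H'$ by attaching a triangle, with two new vertices, at each vertex of $H$. It has a $3C$-regular map into $\Hy^{d+1}$, so Theorem~\ref{main} gives a graph $G\longrightarrow(H')_{r^2}$ of bounded degree. Given a vertex coloring of $G$, color each edge by the set of colors of its ends. A monochromatic copy of $H'$ contains a triangle, so the common set has only one element. All vertices of this copy therefore have the same color.

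For (ii), we use a theorem of Hunter and Sudakov \cite{HS}. It states that if $G\longrightarrow(H)_r$, then some subgraph of the $m$-fold blow-up of $G$ has a monochromatic induced copy of $H$ in each $r$-edge-coloring, where $m$ depends only on $\Delta(H)$, $\Delta(G)$ and $r$. Apply it to a host given by Theorem~\ref{main}.
\end{proof}

\end{document}
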